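\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{nt}{Remark}[section]
\newtheorem{pb}{Problem}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem*{lemmaA}{Lemma}

\newcommand{\dc}{\mathbb{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\title{Commuting differential operators and finite reflection groups}
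\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the principal symbols of maximal commutative elliptic rings of partial differential operators, of any rank and in any number of variables. The normalization of the ring of symbols is shown to be a polynomial ring. So the divisor at infinity of the spectral variety, which was known to be unirational, is normalized by a weighted projective space. Suppose that the symbols are constant and that the coefficients admit a mean value, as elliptic, trigonometric, analytic quasi-periodic and rational Calogero--Moser type coefficients do. Then the ring has rank one unless its symbols have a reflecting direction. If it contains a Schr\"odinger operator, then the normalized ring of symbols is the ring of invariants of a finite Coxeter group $W$, and the rank equals $|W|$. Neither a symmetry nor a special form of the potential is assumed.
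\end{abstract}

\section{Introduction}

This paper is about the ring of all integrals of a quantum integrable system. By this we mean the centralizer $B$ of $n$ commuting partial differential operators (PDOs) $P_1,\ldots,P_n$ in $n$ variables whose principal symbols have no common non-trivial zero.

For $n=1$ commutative rings of differential operators were classified by Burchnall and Chaundy \cite{BC} and by Krichever \cite{Kr1}. The first invariant in this classification is the rank $r$, the dimension of a general joint eigenspace. It can be read from the principal symbols: they form a ring with normalization $\dc[\xi^r]$. The rings of rank one are those of the finite-gap theory.

For $n>1$ the subject was opened in \cite{Kr} and \cite{ChV}. A system is called algebraically integrable if $B$ has rank one. By a theorem of Braverman, Etingof and Gaitsgory \cite{BEG}, this means that the differential Galois group of the general eigenvalue problem is commutative. Kurke, Osipov and Zheglov \cite[Th.~2.1]{KOZ} proved in every rank that the ring of symbols $\gr B$ embeds in $\dc[\xi_1,\ldots,\xi_n]$, and that $\Spec B$ is completed by a unirational divisor $C=\Proj\gr B$. They asked which geometric data come from rings of PDOs (see also \cite{KZ}). On the other side there are the examples: the Calogero--Moser and Toda systems \cite{OP}, their algebraically integrable cases \cite{VSC} and their deformations \cite{SV}. All of these are built from reflection groups. Comparing the general theory with the examples, one is led to three questions.

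\smallskip
\noindent 1) What are the ring $\gr B$ and the divisor $C$, up to normalization?\\
2) What can prevent an integrable system from being algebraically integrable?\\
3) Are reflection groups a feature of the known constructions, or are they forced by integrability?
\smallskip

The earlier results in this direction concern special classes of operators. In the classification theorems of Oshima and Sekiguchi \cite{OS} the Weyl group is a part of the hypothesis. Taniguchi \cite{Ta} showed that an inverse square pole with a generic coupling constant makes the symbols of the integrals invariant under a reflection. This bounds $\gr B$ from above. To bound it from below one has to produce operators. Berest and Chalykh \cite{BCh} do this for rational potentials attached to generalized locus configurations. Chalykh, Etingof and Oblomkov \cite{CEO} deduce algebraic integrability from complete integrability for generalized Lam\'e operators, using the trivial local monodromy of their eigenfunctions. We produce new commuting operators without any information about the poles of the coefficients, and obtain the following answers.

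\smallskip
\noindent 1) The normalization $N$ of $\gr B$ is always a polynomial ring, even if the symbols depend on $x$. If its generators have degrees $d_1,\ldots,d_n$, then $C$ is normalized by $\mathbb P(d_1,\ldots,d_n)$ and $\rk B=d_1\cdots d_n$ (theorem~\ref{poly}).

\smallskip
\noindent 2) Let the symbols be constant and let the coefficients admit a mean (definition~\ref{mean}). Then the system is algebraically integrable unless there is a vector $\alpha$ such that a general line parallel to $\alpha$ is mapped by the symbols with degree greater than one (theorem~\ref{algint}). In particular, such a pair of operators in two variables with general symbols of orders at least three is always algebraically integrable. There is nothing similar for $n=1$.

\smallskip
\noindent 3) If, in addition, one of the operators is $\Delta+u(x)$, then
$$
N=\dc[\xi_1,\ldots,\xi_n]^W,\qquad \rk B=|W|
$$
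for a finite Coxeter group $W$ (theorem~\ref{weyl}). Thus every such Schr\"odinger system has a Weyl group, and this group is the only obstruction to algebraic integrability. All finite Coxeter groups occur.
\smallskip

These theorems describe symbols, rank and the divisor at infinity. They do not list the potentials or the affine spectral varieties.

In section~\ref{sec2} we attach a local centralizer to each divisor in the space of symbols, and show that compatible local elements come from differential operators. This may be compared with patching over fields \cite{HH}. It follows that $\Spec N$ has no covers unramified in codimension one. To pass from this to the polynomiality of $N$ we use Gurjar's conjecture on finite images of smooth germs, recently proved by Z.~Xu \cite{Xu} and Z.~Liu \cite{Liu}. The answers 2) and 3) do not depend on these two preprints.

In section~\ref{sec3} we prove that the tangential quasi-momenta belong to the local centralizers, and deduce the answer 2).

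In section~\ref{sec4} we treat Schr\"odinger operators. The main step is to show that a reflection which preserves the tangential quasi-momenta acts linearly on all of them. We finish with examples which show that the hypotheses cannot be omitted.

Appendix~A contains a rationality criterion for formal series. In appendix~B we construct means for the usual classes of coefficients.

The ground field is $\dc$, and $n\ge2$. We write $(\cdot,\cdot)$ for the standard bilinear form and $\partial_v=\sum v_j\partial_j$.

\section{Local and global centralizers}
\label{sec2}

In this section the symbols may depend on $x$. We fix the notation in section~\ref{gen}, construct the local centralizers in sections~\ref{baf} and~\ref{loc}, and apply them in sections~\ref{algebraization} and~\ref{symbols}.

\subsection{Generalities}
\label{gen}

Let $D=\dc[[x_1,\ldots,x_n]][\partial_1,\ldots,\partial_n]$ and $S=\dc[\xi_1,\ldots,\xi_n]$. The principal symbol of $Q\in D$ is denoted by $\bar Q(x,\xi)$.

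\begin{defin}
An {\em elliptic system} is a set of commuting operators $P_1,\ldots,P_n\in D$ of orders $m_i>0$ such that the forms $p_i=\bar P_i(0,\xi)$ vanish simultaneously only at $\xi=0$.
\end{defin}

Let $B$ be the centralizer of an elliptic system in $D$. It is commutative (this is a theorem of Makar-Limanov, see \cite{BEG}; it also follows from lemma~\ref{omega}). So $B$ is the unique maximal commutative ring containing the system. By \cite[Th.~2.1]{KOZ}, the map $Q\mapsto\bar Q(0,\xi)$ embeds $\gr B$ in $S$, and $S$ is finite over $\gr B$. Let $N\subset S$ be the normalization of $\gr B$. Put
$$
A=\dc[p_1,\ldots,p_n],\qquad L=\Quot A\ \subset\ E_0=\Quot N\ \subset\ F=\Quot S .
$$
The rank of $B$ is the rank of the $B$-module $D/\sum x_jD$. The associated graded module is $S$, so $\rk B=[F:E_0]$.

Fix a homogeneous basis $b_1=1,b_2,\ldots,b_d$ of the free $A$-module $S$. Nakayama's lemma, applied in each degree, shows that
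\begin{equation}
\label{basis}
\text{the operators } b_a(\partial)P_1^{i_1}\cdots P_n^{i_n}\text{ form a basis of the left $\dc[[x]]$-module } D .
\end{equation}

Let $s$ be a formal variable. The {\em leading coefficient} of a Laurent series in $s$ is the coefficient of the lowest power of $s$. A series in $F((s))$ is {\em homogeneous} if its coefficient at $s^j$ is homogeneous of degree $-j$ for every $j$. An example is $\lambda_i=s^{-m_i}p_i$. For a field $E$ between $L$ and $F$, let $\widehat E$ be the field of homogeneous series in $E((s))$. There are finitely many such $E$. Hence each of them is stable under dilations, and has an $L$-basis consisting of homogeneous polynomials.

\subsection{The formal Baker--Akhiezer function}
\label{baf}

We use the logarithmic differential $\omega$ of the formal Baker--Akhiezer function (cf.~\cite{Kr}). A vector $\omega=(\omega_1,\ldots,\omega_n)$ of series is {\em closed} if $\partial_i\omega_j=\partial_j\omega_i$. It then defines an action of $D$ by the rule
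$$
\partial_j*z=\partial_jz+\omega_jz .
$$
Fix a non-zero homogeneous $\delta\in A$ divisible by $\det(\partial p_i/\partial\xi_j)$.

\begin{lemma}
\label{omega}
There is a closed homogeneous vector $\omega$ with entries in $s^{-1}S[1/\delta][[x,s]]$ such that $s\omega=\xi$ at $x=s=0$ and $P_i*1=\lambda_i$ for all $i$. It has the following properties.
\begin{enumerate}
\item For $Q\in B$ the series $Q*1$ does not depend on $x$, and its leading coefficient is $\bar Q(0,\xi)$. The map $Q\mapsto Q*1$ is an embedding of rings $B\to\widehat F$.
\item The image of $B$ spans $\widehat E_0$ over $\widehat L$.
\item Suppose that the symbols $\bar P_i$ are constant, and that the coefficients of the $P_i$ lie in a subalgebra $\ca\subset\dc[[x]]$ stable under all $\partial_j$. Then the coefficients of $\omega$ lie in $\ca\otimes F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equations $\bar P_i(x,\rho)=p_i$ have a unique solution $\rho\in S[1/\delta][[x]]^n$ with $\rho(0)=\xi$. The symbols Poisson commute. Hence $\rho$ is closed, and the vector fields
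$$
X_i=\sum_j\frac{\partial\bar P_i}{\partial\xi_j}(x,\rho)\,\partial_j
$$
form a commuting frame. If $\omega$ is closed, $s\omega\equiv\rho\bmod s$, and $z$ has no negative powers of $s$, then
\begin{equation}
\label{transport}
s^{m_i}\bigl(P_i*z-z\,(P_i*1)\bigr)=sX_iz+O(s^2).
\end{equation}
Start with $\omega=s^{-1}\rho$, and suppose that $s^{m_i}P_i*1=p_i+s^ma_i$ with $m\ge1$. By \eqref{transport}, the equality $P_iP_j*1=P_jP_i*1$ gives $X_ia_j\equiv X_ja_i\bmod s$. So $a_i\equiv X_i\varphi\bmod s$ for some $\varphi\in S[1/\delta][[x]]$. Replacing $\omega_j$ by $\omega_j-s^{m-1}\partial_j\varphi$ increases $m$. In the limit we get $\omega$. The derivatives $\partial_j\varphi$ are found from the $a_i$ by inverting the Jacobian matrix, which proves item~3.

If $Q\in B$ and $z=Q*1$, then $P_i*z=\lambda_iz$. By \eqref{transport} the leading coefficient of $z$ does not depend on $x$. Subtracting the leading term and repeating, we obtain item~1.

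The $\widehat L$-span $B'$ of $B$ is a finite extension of $\widehat L$, so it is a complete field. Since $\dc(\lambda)$ is dense in $\widehat L$, it is the closure of $\Quot B$. Hence the leading coefficients of its elements are exactly the homogeneous elements $f\in E_0$. The series $s^{-\deg f}f$ is a root of a polynomial over $\widehat L$ whose roots have distinct leading terms. By Hensel's lemma it lies in $B'$. Completeness now gives $B'=\widehat E_0$.
\end{proof}

From now on we identify $B$ with its image in $\widehat F$.

\subsection{Local centralizers}
\label{loc}

Let $w\in A$ be an irreducible homogeneous element, and let $\kappa$ be the algebraic closure of the residue field of $A_{(w)}$. A coefficient field containing $\dc$ gives an embedding $A\subset\kappa[[w]]$. We have
$$
S\otimes_A\kappa[[w]]=\prod_r\kappa[[t_r]],\qquad t_r^{e_r}=w .
$$
The factors $r$ are called {\em branches}, and $\eps_r$ denotes the idempotent of $r$. For $L\subset E\subset F$ put $E_w=E\otimes_L\kappa((w))$. Put also
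$$
\co=\kappa[[w]]((s))\ \subset\ \ck=\Quot\co\ \subset\ \cl=\kappa((w))((s)).
$$
The ring $\co=\kappa[[w,s]][1/s]$ is noetherian and normal.

The series $y_a=b_a(\partial)*1$ have leading coefficients $b_a(\rho)$. So they form a basis of $F_w[[x]]((s))$ over $\kappa((w))[[x]]((s))$. By \eqref{basis}, the operator $\partial_j*$ acts on the coordinates in this basis as $\partial_j+G_j$, where $G_j$ is a matrix over $\dc[[x]][\lambda]$. If $f$ does not depend on $x$, then the matrix $M$ of multiplication by $f$ satisfies
\begin{equation}
\label{lax}
\partial_jM=[M,G_j].
\end{equation}

\begin{defin}
Let $\Lambda$ be the set of elements of $F_w[[x]]((s))$ whose coordinates in the basis $y_a$ contain no negative powers of $w$. The {\em local centralizer} at $w$ is $Z=\Lambda\cap F_w((s))$.
\end{defin}

The module $\Lambda$ is $s$-adically closed and stable under $D$. The leading coefficients of its elements, together with $0$, form the ring $\Sigma=\bigoplus_a\kappa[[w,x]]\,b_a(\rho)$. Any $y=y_0+O(s)$ in $\Lambda$ has the form $T*1$, where $T=\sum c_as^{\deg b_a}b_a(\partial)$ and $c_a\in\kappa[[w,x,s]]$. We have
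\begin{equation}
\label{T}
T*\Lambda\subset\Lambda,\qquad T*f=fy,\qquad T*z=y_0z+O(s),
\end{equation}
where $f$ does not depend on $x$, and $z$ has no negative powers of $s$.

\begin{lemma}
\label{local}
\begin{enumerate}
\item $Z$ is a finite $\co$-algebra containing $B$, and $Z\Lambda\subset\Lambda$. The map $Z\otimes_\co\cl\to F_w((s))$ is injective.
\item All $\eps_r$ lie in $Z$. Hence $Z=\prod Z_r$ with $Z_r\subset\kappa((t_r))((s))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{T} we have $Z\Lambda\subset\Lambda$, and $B\subset D*1\subset\Lambda$. Setting $x=0$, we see that $Z$ lies in the $\co$-span of the $\cl$-basis $y_a|_{x=0}$. This proves item~1.

The ring $\Sigma$ is $x$-adically complete and equals $\prod\kappa[[t_r]]$ modulo $x$. So it contains $\eps=\eps_r$. Suppose that $\eps\notin\Lambda$. Since $\Lambda$ is closed, we can write $\eps=y+s^mz$ with $y\in\Lambda$, $m\ge1$, $z=g+O(s)$ and $g\notin\Sigma$. Let $y=T*1$ as in \eqref{T}; here $y_0=\eps$. We compute $\eps y$ in two ways:
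$$
\eps y=T*\eps=T*y+s^mT*z,\qquad \eps y=\eps-s^m\eps z=y+s^m(1-\eps)z .
$$
Therefore $s^m\bigl((1-\eps)z-T*z\bigr)\in\Lambda$, and so $(1-2\eps)g\in\Sigma$. Since $(1-2\eps)^2=1$, we get $g\in\Sigma$, a contradiction.
\end{proof}

\subsection{Algebraization}
\label{algebraization}

All new commuting operators in this paper come from the next statement.

\begin{prop}
\label{global}
Let $E$ be a field between $L$ and $F$. Suppose that for every $w$ the $\cl$-space $E_w((s))$ is spanned by its intersection with $Z$. Then $E\subset E_0$.
\end{prop}

\begin{proof}
For $f\in\widehat E$ let $M_f$ be the matrix of multiplication by $f$ in the basis $y_a$. The matrices $M_f|_{x=0}$ form a subspace $U$ of $\widehat L^{d^2}$. It has a basis whose entries are series with coefficients in $A[1/\delta]$. Consider the reduced echelon basis of $U$. Its entries are quotients of minors, so after enlarging $\delta$ they also have coefficients in $A[1/\delta]$.

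The reduced echelon basis is unchanged by an extension of scalars. By the hypothesis and lemma~\ref{local}, for every $w$ the $\cl$-span of $U$ is spanned by matrices over $\co$. So the entries of the echelon basis lie in $\ck$ for every $w$. By appendix~A they lie in $\dc(\lambda)$. Clearing denominators, we find that $\widehat E$ is spanned over $\widehat L$ by series $f$ such that $M_f|_{x=0}$ is a matrix over $\dc[\lambda]$.

For such $f$, equation \eqref{lax} shows that all Taylor coefficients of $M_f$ in $x$ are matrices over $\dc[\lambda]$. Their degrees are bounded, because $M_f$ is a Laurent series in $s$. So $f=fy_1$ is a combination of the $y_a$ with coefficients in $\dc[[x]][\lambda]$. In other words, $f=Q*1$ for some $Q\in D$. Then $[Q,P_i]*1=0$. By \eqref{basis} only the zero operator annihilates $1$, hence $Q\in B$. Lemma~\ref{omega} gives $\widehat E\subset\widehat E_0$.
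\end{proof}

\subsection{The ring of symbols}
\label{symbols}

We need the following theorem (\cite[Th.~1.2]{Xu}, \cite[Th.~1.3]{Liu}; for surfaces \cite[Satz~2.8]{Br}). {\em A normal complex analytic germ which is a finite image of a smooth germ is isomorphic to $(\dc^n,0)/\Gamma$, where $\Gamma\subset GL_n(\dc)$ is a finite group acting freely in codimension one.}

\begin{theo}
\label{poly}
Let $B$ be the centralizer of an elliptic system, and let $N$ be the normalization of $\gr B$.
\begin{enumerate}
\item If a normal ring $N'$ with $N\subset N'\subset S$ is unramified over $N$ in codimension one, then $N'=N$.
\item $N=\dc[f_1,\ldots,f_n]$, where the $f_i$ are algebraically independent forms.
\item Put $d_i=\deg f_i$. The normalization of the divisor $C=\Proj\gr B$ is the weighted projective space $\mathbb P(d_1,\ldots,d_n)$; in particular $C$ is rational. Moreover, $\rk B=d_1\cdots d_n$.
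\end{enumerate}
\end{theo}

\begin{proof}
We prove item~1. Put $E=\Quot N'$. The ring $N\otimes_A\kappa[[w]]$ is a product of complete discrete valuation rings with algebraically closed residue field, and $N'\otimes_A\kappa[[w]]$ is finite and \'etale over it. So $E_w$ is spanned over $(E_0)_w$ by idempotents. They lie in $Z$ by lemma~\ref{local}. By lemma~\ref{omega}, the space $(E_0)_w((s))$ is spanned by $B\subset Z$. Thus proposition~\ref{global} applies, and $E=E_0$.

We prove item~2. Let $Y^\circ$ be the smooth locus of $Y=\Spec N$. The complement of its preimage $U\subset\dc^n$ has codimension at least two, so $U$ is simply connected. The map $U\to Y^\circ$ therefore lifts to the universal cover of $Y^\circ$. The lift is proper and open, hence surjective. So the universal cover is finite, hence algebraic, and it defines a ring $N'$ as in item~1. Thus $Y^\circ$ is simply connected.

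By the theorem quoted above, $(Y,0)\simeq(\dc^n,0)/\Gamma$, and $\Gamma$ is the local fundamental group of $Y^\circ$ at $0$. The grading contracts $Y$ to $0$, so $\Gamma=\pi_1(Y^\circ)=1$. A positively graded ring which is regular at its vertex is a polynomial ring. Item~3 follows from item~2 and Bezout's theorem.
\end{proof}

\section{Operators with constant symbols}
\label{sec3}

In this section we find non-trivial elements in the local centralizers. The hypothesis on the coefficients is introduced in section~\ref{means}. The local result is proved in section~\ref{walls} and applied in section~\ref{integr}.

\subsection{Means}
\label{means}

\begin{defin}
\label{mean}
Let $\ca\subset\dc[[x]]$ be a subalgebra stable under all $\partial_j$. A {\em mean} on $\ca$ is a linear map $\mu:\ca\to\dc$ with $\mu(1)=1$ which vanishes on every element of $\ca$ of the form
$$
\partial_v(b/c),\qquad v\in\dc^n,\quad b,c\in\ca,\quad c\ne0,\quad \partial_vc=0 .
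$$
An elliptic system {\em admits a mean} if its symbols are constant and its coefficients lie in an algebra with a mean.
\end{defin}

In particular, $\mu$ vanishes on derivatives. Means exist for abelian functions, for rational functions of exponentials, for analytic quasi-periodic functions, and for polynomials in the inverses of affine linear functions (appendix~B). From now on, except in example~\ref{nomean}, the system admits a mean $\mu$. We apply $\mu$ to series coefficientwise.

\begin{lemma}
\label{const}
\begin{enumerate}
\item If $a\in\ca$, $v\in\dc^n$ and $\partial_v^2a=0$, then $\partial_va=0$. Hence the polynomials in $\ca$ are constants.
\item Let $\alpha\in\kappa^n$ be not proportional to a complex vector. If $g\in\ca\otimes\kappa$ and $\partial_vg=0$ for all $v\in\kappa^n$ orthogonal to $\alpha$, then $g\in\kappa$.
\item If $g\in\ca\otimes F$ and $\sum\xi_j\partial_jg=0$, then $g\in F$.
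\end{enumerate}
\end{lemma}

\begin{proof}
1. Otherwise $1=\partial_v(a/c)$ with $c=\partial_va$.

2. We may assume that $\alpha_1=1$ and that $\alpha_2$ is transcendental over $\dc$. We have $g=\sum c_j(\alpha,x)^j$ with $c_j\in\kappa$. The Taylor coefficients of $g$ span a finite-dimensional $\dc$-space, which contains $c_j,c_j\alpha_2,\ldots,c_j\alpha_2^j$. So $c_j=0$ for large $j$, and item~1 applies.

3. We may assume that $g$ is a polynomial in $\xi$. We have $\xi_1^m\partial_1^mg=(-\sum_{j>1}\xi_j\partial_j)^mg$. Comparing degrees in $\xi_1$, we get $\partial_1^mg=0$ for large $m$. So $\partial_1g=0$, and the same holds for every $\partial_j$.
\end{proof}

\begin{defin}
The {\em quasi-momentum} is the vector $k=\mu(\omega)=s^{-1}\xi+O(1)\in\widehat F^n$. We write $k_v=(k,v)$ and $\omega_v=(\omega,v)$.
\end{defin}

\subsection{Quasi-momenta along a wall}
\label{walls}

Fix a branch $r$, and write $t=t_r$, $e=e_r$. The branch is given by a vector $\xi(t)\in\kappa[[t]]^n$, and the map $F\to\kappa((t))$, $f\mapsto f(\xi(t))$, is injective. The point $\xi(0)$ is a generic point of a prime divisor of $\dc^n$. The map $p=(p_1,\ldots,p_n)$ is finite, so its differential at $\xi(0)$ is injective on the tangent space to this divisor. If $e=1$, the differential is invertible. If $e>1$, then $\xi'(0)\ne0$, because $\xi(t)$ generates $\kappa[[t]]$ over $\kappa[[w]]$. In this case $\xi'(0)$ spans the kernel of the differential, because $p(\xi(t))\in\kappa[[w]]^n$.

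\begin{defin}
A branch $r$ is a {\em wall with direction} $\alpha\in\dc^n$ if $e>1$ and $\xi'(0)$ is proportional to $\alpha$. In this case we put $V_r=\alpha^\perp\subset\dc^n$. If $r$ is not a wall, we put $V_r=\dc^n$.
\end{defin}

\begin{prop}
\label{tangent}
For every branch $r$ and every $v\in V_r$, the image of $k_v$ in $\kappa((t))((s))$ lies in $Z_r$.
\end{prop}

We first adapt section~\ref{loc} to our coefficients. Let $R$ be $\ca$ or a localization of $\ca$, and put $R_\kappa=R\otimes\kappa$. By lemma~\ref{omega}, the $y_a$ form a basis of $\prod_rR_\kappa((t_r))((s))$ over $R_\kappa((w))((s))$. Let $\Lambda_R$ be the set of elements of the $r$-th factor whose coordinates have no negative powers of $w$. It is closed and stable under all $\partial_j*$, and \eqref{T} holds for it. The elements of $\Lambda_\ca$ independent of $x$ form $Z_r$.

By lemma~\ref{local}, the matrix of $\eps_r$ has no negative powers of $w$. So the leading coefficients of elements of $\Lambda_R$, together with $0$, form the ring $R_\kappa[[t]]$. Hence
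\begin{equation}
\label{split}
R_\kappa((t))((s))=\Lambda_R\oplus\Pi_R,
\end{equation}
where $\Pi_R$ consists of the series in $s$ with coefficients in $t^{-1}R_\kappa[t^{-1}]$. The component in $\Pi_R$ will be called the {\em polar part}.

\begin{lemma}
\label{obstruction}
Let $f\in\kappa((t))((s))$ have polar part $z=s^m(g+O(s))\in\Pi_\ca$, and let $ht^{-l}$ be the most singular term of $g\ne0$. If $r$ is a wall, then $\partial_vh=0$ for all $v\in V_r$. Otherwise $h\in\kappa$.
\end{lemma}

\begin{proof}
We have $(P_i-\lambda_i)*f=0$, so $(P_i-\lambda_i)*z\in\Lambda_\ca$. By \eqref{transport}, $X_ig$ has no pole in $t$. Its coefficient at $t^{-l}$ is $\sum_j(\partial p_i/\partial\xi_j)(\xi(0))\,\partial_jh$. So $\partial_vh=0$ for all $v\in\kappa^n$ orthogonal to the kernel of the differential of $p$. It remains to use item~2 of lemma~\ref{const}.
\end{proof}

\begin{proof}[Proof of proposition~\ref{tangent}]
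Suppose that $r$ is not a wall. Applying lemma~\ref{obstruction} to $f$, then to $f-s^mht^{-l}$, and so on, we see that the polar part of any $f\in\kappa((t))((s))$ does not depend on $x$. So $Z_r$ contains elements with leading terms $1,t,\ldots,t^{e-1}$. They generate $\Lambda_\ca$ over $\ca_\kappa[[w]]((s))$, whence $\mu(\Lambda_\ca)\subset Z_r$. Since $\eps_r\omega_v=\partial_v*\eps_r\in\Lambda_\ca$, we are done.

Now let $r$ be a wall. Put $\ca^v=\{c\in\ca\mid\partial_vc=0\}$, and let $R$ be the localization of $\ca$ at the non-zero elements of $\ca^v$. Then $\mu$ vanishes on $\ca\cap\partial_vR$; in particular $1\notin\partial_vR$.

\smallskip
{\em Step 1.} Let $\ca_1\subset\ca$ be the least subspace such that the coefficients of $\omega_v$ lie in $\ca_1\otimes F$. Choose $a_0=1,a_1,a_2,\ldots$ in $\ca_1$ whose classes form a $\dc$-basis of the image of $\ca_1$ in $R/\partial_vR$. Then
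\begin{equation}
\label{decomp}
\omega_v=\sum_ia_if_i+\partial_v\varphi,\qquad k_v=\sum_i\mu(a_i)f_i,
\end{equation}
where $\varphi\in(R\otimes F)[[s]]$, $f_i\in F((s))$, and each power of $s$ occurs in finitely many $f_i$. It suffices to prove that all $f_i$ lie in $Z_r$.

The classes of the $a_i$ are linearly independent even over the field $\Quot\ca^v$. Indeed, $\partial_j\omega_v=\partial_v\omega_j$, so these classes are annihilated by all $\partial_j$. Take a shortest relation with one coefficient equal to $1$, and apply $\partial_j$. We find that all its coefficients are in $\dc$, which is impossible.

\smallskip
{\em Step 2.} Write $\varphi\equiv\varphi^-+\varphi^0+\varphi^+\bmod s$, separating the negative, zero and positive powers of $t$. Put $y_0=\exp(-\varphi^+)$, a unit of $R_\kappa[[t]]$, and choose $y=y_0+O(s)$ in $\Lambda_R$. Let $j\ge1$ and $c\in R_\kappa[[t]]$. Adding to $y$ an element of $\Lambda_R$ with leading term $s^jy_0c$ changes $\log y$ by $s^jc+O(s^{j+1})$. So we can choose $y$ such that
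$$
\log y+\varphi=\varphi^0+\pi,\qquad\pi\in\Pi_R .
$$
Then $\partial_v*y=y\bigl(\sum a_if_i+\partial_v\pi+\partial_v\varphi^0\bigr)$. Since $\partial_v\varphi^0\in R_\kappa$, we obtain
\begin{equation}
\label{key}
\sum_ia_if_i+\partial_v\pi\ \in\ y^{-1}\Lambda_R .
\end{equation}

\smallskip
{\em Step 3.} Suppose that some $f_i$ has a non-zero polar part. Write the polar parts as $s^m(g_i+O(s))$, with one $m$ for all $i$ and not all $g_i$ zero. Let $l$ be the highest order of a pole of the $g_i$, and let $h_i$ be the coefficient of $g_i$ at $t^{-l}$. By lemma~\ref{obstruction}, $h_i\in\ca^v\otimes\kappa$.

By \eqref{T} we have $yf_i\equiv s^m(y_0g_i+O(s))$ modulo $\Lambda_R$. So \eqref{key} becomes
$$
s^m\Bigl(\sum_ia_ig_i+O(s)\Bigr)+\partial_v\pi\ \in\ y^{-1}\Lambda_R .
$$
Up to the power $s^m$, the coefficients of the left hand side lie in $t^{-1}R_\kappa[t^{-1}]$. But the leading coefficient of an element of $y^{-1}\Lambda_R$ lies in $R_\kappa[[t]]$. So all these coefficients vanish. The coefficient at $s^mt^{-l}$ gives $\sum h_ia_i\in\partial_vR\otimes\kappa$. This contradicts step~1.
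\end{proof}

\subsection{Algebraic integrability}
\label{integr}

\begin{defin}
A vector $\alpha\ne0$ is a {\em reflecting direction} for a set of polynomials if for general $\xi\in\dc^n$ there is $\tau\ne0$ such that all these polynomials take the same values at $\xi$ and at $\xi+\tau\alpha$.
\end{defin}

\begin{theo}
\label{algint}
Let $B$ be the centralizer of an elliptic system which admits a mean. If $\rk B>1$, then $\gr B$ has a reflecting direction. In particular, if $p_1,\ldots,p_n$ have no reflecting direction, then the system is algebraically integrable.
\end{theo}

\begin{proof}
If every $Z_r$ spans $\kappa((t))((s))$ over $\cl$, then proposition~\ref{global} with $E=F$ gives $\rk B=1$. Otherwise some $Z_r$ spans a proper subfield. It is then fixed by a substitution $t\mapsto\zeta t$ with $\zeta^e=1$, $\zeta\ne1$. This substitution fixes the leading coefficients of the $k_v$, $v\in V_r$, and of the elements of $B$. So the non-zero vector $\xi(\zeta t)-\xi(t)$ is orthogonal to $V_r$. Hence $r$ is a wall, with some direction $\alpha$, and $\xi(\zeta t)=\xi(t)+\tau\alpha$. The elements of $\gr B$ take equal values at $\xi(t)$ and $\xi(\zeta t)$. Since $\xi(t)$ is a generic point of $\dc^n$, the direction $\alpha$ is reflecting.
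\end{proof}

\begin{corol}
\label{generic}
Let $p_1,p_2$ be general binary forms of degrees $m_1\ge2$ and $m_2\ge3$. Then every commuting pair with these symbols which admits a mean is algebraically integrable.
\end{corol}

\begin{proof}
If $(1,0)$ is a reflecting direction, then by L\"uroth's theorem both $p_i(\xi_1,1)$ are polynomials in one monic polynomial without constant term, of degree $l$ with $2\le l\le\max m_i$. So the pairs with a reflecting direction depend on at most $l+\lfloor m_1/l\rfloor+\lfloor m_2/l\rfloor+2$ parameters. This number is less than $m_1+m_2+2$.
\end{proof}

\begin{nt}
Non-trivial pairs as in the corollary exist. In coordinates adapted to a ramification line of $p$, both forms lie in $\dc[\xi_1^2,\xi_1^3,\xi_2]$. This is the ring of symbols of the centralizer of $\partial_1^2-2\wp(x_1)$ and $\partial_2$.
\end{nt}

\section{Schr\"odinger operators}
\label{sec4}

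In this section $P_1=\Delta+u(x)$, where $\Delta=\sum\partial_j^2$. We prove the following theorem.

\begin{theo}
\label{weyl}
Let $P_1=\Delta+u,\,P_2,\ldots,P_n$ be an elliptic system which admits a mean, and let $B$ be its centralizer. There is a finite group $W\subset O_n(\dc)$ generated by reflections with the following properties.
\begin{enumerate}
\item The normalization of $\gr B$ is $S^W$.
\item $\rk B=|W|$. In particular, the system is algebraically integrable if and only if no reflection preserves the symbols of all its integrals.
\item The quasi-momentum is equivariant: $k(g\xi)=gk(\xi)$ for $g\in W$.
\end{enumerate}
\end{theo}

A finite subgroup of $O_n(\dc)$ is conjugate to a subgroup of $O_n(\mathbb R)$, so $W$ is a Coxeter group.

To use proposition~\ref{global} we have to compare the local centralizers of branches exchanged by a reflection. The operators themselves need not have any symmetry, so the comparison goes through $k$. We prepare it in sections~\ref{reflective} and~\ref{dispersion} and carry it out in section~\ref{equivariance}. Examples are given in section~\ref{examples}.

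\subsection{Reflective branches}
\label{reflective}

For $g\in O_n(\dc)$ put $g^*f(\xi)=f(g\xi)$, and extend $g^*$ to $F((s))$ coefficientwise. For $(\eta,\eta)\ne0$ let $\sigma_\eta$ be the reflection in $\eta^\perp$.

\begin{defin}
The reflection $\sigma_\eta$ is {\em admissible} if $\sigma_\eta^*$ fixes $p_1,\ldots,p_n$ and all $k_v$ with $v\perp\eta$.
\end{defin}

Since $p_1=(\xi,\xi)$, a wall with direction $\alpha$ satisfies $(\xi(0),\alpha)=0$. So its divisor is the hyperplane $\alpha^\perp$.

For a branch $r$, let $I_r$ be the group of substitutions $t\mapsto\zeta t$, $\zeta^e=1$, which fix all $k_v$ with $v\in V_r$. We call $r$ {\em reflective} if $I_r\ne1$.

\begin{lemma}
\label{inertia}
A reflective branch is a wall with a non-isotropic direction $\alpha$. For it $I_r=\{\pm1\}$ and $\xi(-t)=\sigma_\alpha\xi(t)$, and $\sigma_\alpha$ is admissible. Conversely, a branch lying on the mirror of an admissible reflection $\sigma_\eta$ is reflective with direction $\eta$.
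\end{lemma}

\begin{proof}
Let $\zeta\ne1$ be in $I_r$. As in the proof of theorem~\ref{algint}, $r$ is a wall and $\xi(\zeta t)=\xi(t)+\tau\alpha$ with $\tau\ne0$. The invariance of $p_1$ gives $2(\xi(t),\alpha)+\tau(\alpha,\alpha)=0$. So $(\alpha,\alpha)\ne0$ and $\xi(\zeta t)=\sigma_\alpha\xi(t)$. Differentiating at $t=0$, we get $\zeta=-1$. The reflection is admissible because $F\to\kappa((t))$ is injective.

Conversely, $\sigma_\eta$ fixes a generic point of its mirror. So it acts on a branch through this point by an involution, which must be $t\mapsto-t$. Then $\xi'(0)$ is proportional to $\eta$, and $-1\in I_r$.
\end{proof}

Let $Z_r^+$ be the ring of those elements of $Z_r$ that are fixed by $I_r$, and put $K_r=\Quot Z_r^+$. By proposition~\ref{tangent}, $k_v\in Z_r^+$ for $v\in V_r$. Together with lemma~\ref{local} this shows that
\begin{equation}
\label{degree}
K_r\otimes_\ck\cl\ \text{ is the fixed field of }I_r\text{ in }\kappa((t))((s)),\qquad [K_r:\ck]=e/|I_r| .
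\end{equation}
The normal component of $k$ need not lie in $K_r$: for a finite-gap potential it is an abelian integral. So we consider derivatives. Let $\partial_w=(et^{e-1})^{-1}\partial/\partial t$, and let $\Tr$ be the trace from $\kappa((t))((s))$ to $\cl$.

\begin{lemma}
\label{trace}
For all $f\in Z_r$ and $v\in\dc^n$ we have $\Tr(f\,\partial_wk_v)\in\co$. Consequently, the average of $\partial_wk_v$ over $I_r$ lies in $K_r$.
\end{lemma}

\begin{proof}
On the coordinates in the basis $y_a$, the operator $\partial_v*$ acts as $\partial_v+G$, and $\partial_w$ acts as $\partial_w+J$. Let $M$ be the matrix of $f$. The matrix $J$ has entries in $\ca_\kappa((w))((s))$, while $G$ and $M$ have entries in $\ca_\kappa[[w]]((s))$. The commutator of $\partial_w$ and $\partial_v*$ is the multiplication by $\partial_w\omega_v$. Its matrix is $\partial_wG-\partial_vJ+[J,G]$. Using \eqref{lax}, we get
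$$
\Tr(f\,\partial_w\omega_v)=\operatorname{tr}(M\,\partial_wG)-\partial_v\operatorname{tr}(MJ).
$$
Applying $\mu$, we obtain the first assertion. For $f\in Z_r^+$ the trace does not change if $\partial_wk_v$ is replaced by its average. The second assertion now follows from \eqref{degree}, since the trace form of $K_r$ is non-degenerate.
\end{proof}

\subsection{The dispersion relation}
\label{dispersion}

Since $k=s^{-1}\xi+O(1)$, every homogeneous series has a unique expansion $\sum_jf_j(k)$, where $f_j$ is a homogeneous rational function of degree $-j$. In particular,
$$
\omega=k+\nu,\qquad\nu=\sum_{j\ge0}\nu_j(x,k),\qquad\lambda_1=H(k).
$$
Here the vectors $\nu_j$ are closed, have entries in $\ca\otimes\dc(k)$, and satisfy $\mu(\nu_j)=0$. We say that a rational function $f(k)$ is {\em bounded along} $\eta\in\dc^n$ if $f(k+\tau\eta)$ has no pole at $\tau=\infty$ for generic $k$.

\begin{lemma}
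\label{bounded}
Every homogeneous term of $H(k)-(k,k)$ is bounded along every $\eta$.
\end{lemma}

\begin{proof}
The equation $P_1*1=\lambda_1$ reads $(\omega,\omega)+\dv\omega+u=H$. It splits into
$$
H-(k,k)=\mu\bigl((\nu,\nu)+u\bigr),\qquad 2(k,\nu)=(\mu-1)\bigl((\nu,\nu)+\dv\nu+u\bigr).
$$
So it suffices to show that all $\nu_j$ are bounded. By induction and the second equation, $(k,\nu_j)$ is bounded. Suppose that
$$
\nu_j(x,k+\tau\eta)=\tau^l\beta+\tau^{l-1}\beta_1+\ldots,\qquad l\ge1,\quad\beta\ne0 .
$$
Then $(\eta,\beta)=0$ and $(k,\beta)+(\eta,\beta_1)=0$. We take the gradients in $x$. Since $\beta$ and $\beta_1$ are closed, this gives
$$
\partial_\eta\beta=0,\qquad\sum_ik_i\partial_i\beta+\partial_\eta\beta_1=0 .
$$
Hence $\partial_\eta^2\beta_1=0$. By item~1 of lemma~\ref{const} we have $\partial_\eta\beta_1=0$. By item~3 of the same lemma, $\beta$ does not depend on $x$. So $\beta=\mu(\beta)=0$, a contradiction.
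\end{proof}

\subsection{Equivariance of the quasi-momentum}
\label{equivariance}

\begin{prop}
\label{linear}
If $\sigma=\sigma_\eta$ is admissible, then $\sigma^*k=\sigma k$.
\end{prop}

\begin{proof}
By admissibility,
\begin{equation}
\label{chi}
\sigma^*k=\sigma k+\chi\eta,
\end{equation}
where $\chi\in\widehat F$ has no negative powers of $s$. Suppose that $\chi\ne0$, and let $\chi_0\in F$ be its leading coefficient. In steps 1--3 we show that $\chi_0$ can have a pole only on a wall whose direction is orthogonal to $\eta$.

\smallskip
{\em Step 1. Branches on the mirror.} Let $r$ lie on $\eta^\perp$. By lemma~\ref{inertia}, $\sigma^*$ acts on $r$ as $t\mapsto-t$. So \eqref{chi} gives $(\eta,\eta)\chi=k_\eta(t)+k_\eta(-t)$, and $\chi_0$ is even. Let $k'$ be the orthogonal projection of $k$ to $\eta^\perp$. The series $q=s^2(\lambda_1-(k',k'))$ lies in $Z_r^+$. Its leading coefficient $q_0=(\xi,\eta)^2/(\eta,\eta)$ has order two in $t$.

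Suppose that $\chi_0$ has a pole of order $2l>0$. Then $q_0^l\,\partial_w\chi_0$ has a pole of order exactly $e$, so its trace has a pole in $w$. But $\Tr(q^l\partial_w\chi)\in\co$ by lemma~\ref{trace}. So $\chi_0$ is regular on $r$.

\smallskip
In steps 2 and 3 the branch $r$ does not lie on $\eta^\perp$, and it is not a wall with direction orthogonal to $\eta$. Let $\tilde r$ be the branch given by $\sigma\xi(t)$. It satisfies the same two conditions, and $V_{\tilde r}=\sigma V_r$. We use the same parameter $t$ on both branches. Then $K=K_r$ and $\tilde K=K_{\tilde r}$ lie in one field $\kappa((t))((s))$, and the image of $k$ on $\tilde r$ is the image of $\sigma^*k$ on $r$.

\smallskip
{\em Step 2. One of the fields $K$, $\tilde K$ contains the other.} If $e=1$, both are equal to $\ck$. Let $e>1$, and write $\xi(t)=\xi^{(0)}+\xi^{(1)}t+\xi^{(2)}t^2+\ldots$. The vector $\xi^{(1)}$ is not proportional to $\eta$, since $r$ does not lie on $\eta^\perp$. Take a general $v\in\eta^\perp$. By admissibility, $k_v$ has the same image on $r$ and on $\tilde r$. Put $\theta=\partial_wk_v$. Its leading coefficient is
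\begin{equation}
\label{theta}
\frac1e\Bigl((\xi^{(1)},v)\,t^{1-e}+2(\xi^{(2)},v)\,t^{2-e}+\ldots\Bigr),\qquad(\xi^{(1)},v)\ne0 .
\end{equation}
So the $e$ series $\theta(\zeta t)$ are distinct. By lemma~\ref{trace} and \eqref{degree}, if $r$ is not reflective, then $K=\ck(\theta)$. The same holds for $\tilde r$. This settles the case when neither branch is reflective.

By symmetry, we may now assume that $r$ is reflective, with direction $\alpha$. If $e=2$, then $K=\ck$, so let $e>2$. The vectors $\xi^{(0)}$ and $\xi^{(2)}$ are orthogonal to $\alpha$, and $\xi^{(1)}$ is proportional to $\alpha$. The series $(\xi(t),\xi(t))\in\kappa[[t^e]]$ has no term $t^2$, whence $2(\xi^{(0)},\xi^{(2)})=-(\xi^{(1)},\xi^{(1)})\ne0$. Since $(\eta,\alpha)\ne0$, the non-zero vector $\xi^{(2)}$ is not proportional to $\eta$. So $(\xi^{(2)},v)\ne0$. Put
$$
\theta^+=\theta(t)+\theta(-t).
$$
By \eqref{theta}, there are $e/2$ distinct series $\theta^+(\zeta t)$. By lemma~\ref{trace} and \eqref{degree}, $K=\ck(\theta^+)$, and these series are all the conjugates of $\theta^+$ over $\ck$. They are even in $t$.

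If $\tilde r$ is also reflective, then $\theta^+\in\tilde K$, and $K\subset\tilde K$. If it is not, then $\tilde K=\ck(\theta)$ has degree $e$, and the conjugates of $\theta$ over $\ck$ are the $\theta(\zeta t)$. Consider an automorphism over $\tilde K$ of the field generated by these conjugates. It sends $\theta(-t)$ to some $\theta(\zeta t)$. Then $\theta(t)+\theta(\zeta t)$ is conjugate to $\theta^+$, hence even. The exponent $1-e$ is odd, so \eqref{theta} gives $1+\zeta=0$. Thus $\theta^+$ is fixed by all such automorphisms, and again $K\subset\tilde K$.

\smallskip
{\em Step 3. $\chi_0$ is regular on $r$.} Since $V_r\ne\eta^\perp$, we can choose $v\in V_r$ with $(v,\eta)\ne0$. Pairing \eqref{chi} with $\sigma v$, we get
$$
(v,\eta)\,\chi=k_v-\sigma^*k_{\sigma v}\ \in\ Z_r^++Z_{\tilde r}^+ .
$$
So $\chi$ is integral over $\co$, and by step~2 it lies in $K$ or in $\tilde K$. Multiply $\chi$ by a power of $s$ to bring it to the form $\chi_0+O(s)$. By \eqref{degree}, the minimal polynomial of this series over $\ck$ is also its minimal polynomial over $\cl$. So its coefficients lie in $\co$ and have no negative powers of $s$. Setting $s=0$, we see that $\chi_0$ is integral over $\kappa[[w]]$, as required.

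\smallskip
{\em Step 4.} We have shown that the poles of $\chi_0$ lie on hyperplanes containing $\eta$. A general line parallel to $\eta$ does not meet them. So $\chi_0(\xi+\tau\eta)$ is a non-zero polynomial in $\tau$, and the function $(\xi,\eta)\chi_0(\xi)$ is not bounded along $\eta$.

On the other hand, $\sigma^*\lambda_1=\lambda_1$, so $H(k)=H(\sigma k+\chi\eta)$. By Taylor's formula, the highest homogeneous term of $H(k)-H(\sigma k)$ is $-2(k,\eta)\chi_0(k)$. By lemma~\ref{bounded} it is bounded along $\eta$. This contradiction shows that $\chi=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{weyl}]
Let $W_0$ be the group generated by the admissible reflections. It fixes $L$, so it is finite. By proposition~\ref{linear}, $g^*k=gk$ for all $g\in W_0$. We check the hypothesis of proposition~\ref{global} for $E=F^{W_0}$.

Fix $w$. Let $Z^0$ be the $\co$-algebra generated by all $\eps_r$ and all $\eps_rk_v$ with $v\in V_r$. By lemma~\ref{local} and proposition~\ref{tangent}, $Z^0\subset Z$. The group $W_0$ acts $\cl$-linearly on $F_w((s))$. It permutes the generators of $Z^0$, because $k$ is equivariant and $V_{gr}=gV_r$. The $\cl$-span of $Z^0$ is the product of the fixed fields of the groups $I_r$. By lemma~\ref{inertia}, this product contains $E_w((s))$. Averaging over $W_0$, we see that $E_w((s))=F_w((s))^{W_0}$ is spanned by the invariant elements of $Z^0$.

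Hence $F^{W_0}\subset E_0$. By Galois theory $E_0=F^W$ and $N=S^W$ for a subgroup $W\subset W_0$. Let $W'\subset W$ be generated by the reflections in $W$. The ring $S^{W'}$ is unramified over $S^W$ in codimension one. So $W'=W$ by item~1 of theorem~\ref{poly}. All assertions follow.
\end{proof}

\begin{nt}
We have $B\subset\widehat E_0$ and $E_0=F^W$. So, by item~3, the eigenvalue of every integral, expanded in $k$, is a $W$-invariant series. This extends the Weyl group invariance of the Harish-Chandra homomorphism to all Schr\"odinger systems which admit a mean.
\end{nt}

\subsection{Examples}
\label{examples}

In the examples the origin of the coordinates $x$ is moved to a point where the coefficients are regular. Note that all operators in $B$ have coefficients in $\ca$, as one sees by expanding $Q*1$ in the basis $y_a$.

\begin{ex}
Every finite Coxeter group $W$ occurs in theorem~\ref{weyl}. The rational Calogero--Moser operator
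$$
\Delta-\sum_{\alpha>0}\frac{c(c+1)(\alpha,\alpha)}{(\alpha,x)^2}
$$
has commuting integrals with symbols $S^W$, and their coefficients are polynomials in the $(\alpha,x)^{-1}$ (see \cite{He}). For $c\notin\mathbb Z$ no other symbols appear, by \cite[Th.~1.1]{Ta}.
\end{ex}

\begin{ex}
Let $n\ge3$. Consider particles with masses $M_1,\ldots,M_n$ such that no non-empty partial sum of the masses is zero. Take the symbols $\sum_iM_iz_i^j$, $j=1,\ldots,n$, where $z_i=\xi_i/\sqrt{M_i}$. The deformed systems of type $A$ from \cite{SV} have symbols of this form. The Jacobian is a multiple of the Vandermonde determinant, and the reflection in $z_i=z_j$ preserves the cubic symbol only if $M_i=M_j$.

So, for any potential and any integrals with these symbols which admit a mean, $W$ consists of permutations of equal masses. If the masses have multiplicities $n_1,n_2,\ldots$, then $\rk B$ divides $n_1!\,n_2!\cdots$, although the joint eigenspaces of the given operators have dimension $n!$. If the masses are distinct, the system is algebraically integrable.
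\end{ex}

\begin{ex}
\label{nomean}
Theorems~\ref{algint} and~\ref{weyl} fail without a mean. Let $n=2$, let $p$ be a general form of degree $m\ge3$, and put
$$
P_1=\Delta,\qquad P_2=p(\partial)+x_1\partial_2-x_2\partial_1 .
$$
The centralizer of $\Delta$ is generated by the translations and the rotation, so it equals $\bigoplus_j\dc[\partial]P_2^j$. An element $\sum q_j(\partial)P_2^j$ commutes with $P_2$ only if all $q_j$ are invariant under rotations. So $B=\dc[P_1,P_2]$ has rank $2m$, while the symbols have no reflecting direction.
\end{ex}

\begin{ex}
Without a Schr\"odinger operator, $N$ need not be a ring of invariants. Let $p$ be as above, and put $P_1=p(\partial)+e^{x_1}$, $P_2=\partial_2$, $\ca=\dc[e^{x_1}]$. If $Q=\sum_{j\le l}e^{jx_1}q_j(\partial)$ commutes with $P_1$, then $q_l(\xi_1+1,\xi_2)=q_l(\xi_1,\xi_2)$. So $q_l$ depends only on $\xi_2$, and we can subtract $q_l(P_2)P_1^l$ from $Q$. By induction $B=\dc[P_1,P_2]$. The extension $F\supset\dc(p,\xi_2)$ is not Galois. The direction $(1,0)$ is reflecting, but the corresponding symmetry is multivalued.
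\end{ex}

For general symbols, theorem~\ref{algint} gives only one reflecting direction. We have not proved the full analogue of theorem~\ref{weyl}.

\begin{pb}
Suppose that an elliptic system admits a mean. Can any two points of a general fibre of $\dc^n\to\Spec N$ be joined inside this fibre by a chain of steps in reflecting directions?
\end{pb}

\section*{Appendix A. A rationality criterion}

The following lemma is a variant of the theorem of Hironaka and Matsumura on formal rational functions \cite{HM}. We prove it by the classical count of dimensions. The notation is that of sections~\ref{gen} and~\ref{loc}.

\begin{lemmaA}
Let $\delta\in A$ be non-zero and homogeneous, and let $f\in\widehat L$ have coefficients in $A[1/\delta]$. Suppose that for every prime factor $w$ of $\delta$ the image of $f$ in $\cl$ lies in $\ck$. Then $f\in\dc(\lambda)$.
\end{lemmaA}

\begin{proof}
For each such $w$ choose a non-zero $c\in\co$ with $cf\in\co$. Let $g=g_0+g_1f$ with $g_0,g_1\in\dc[\lambda]$. Then $cg\in\co$. So the order of the pole at $w$ of the leading coefficient of $g$ is at most the order of the zero of the leading coefficient of $c$. Hence there is $l$ such that the leading coefficients of all these series $g$ lie in $\delta^{-l}A$.

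Let $A_{\le m}$ be the part of $A$ of degree at most $m$, and give $\lambda_i$ the degree $m_i$. If $g_0$ and $g_1$ have degrees at most $m$, then the leading coefficient of $g$ is a homogeneous element of $\delta^{-l}A_{\le m+m_0}$, where $m_0$ does not depend on $m$. Its degree determines the order of $g$ in $s$. So these series $g$ form a space of dimension at most $\dim A_{\le m+m_0}$. For large $m$ this is less than $2\dim A_{\le m}$. Therefore $g_0+g_1f=0$ for some non-zero pair $(g_0,g_1)$.
\end{proof}

\section*{Appendix B. Construction of means}

{\em Abelian, elliptic and trigonometric functions.} Let $G$ be a semi-abelian variety, let $\gamma:\dc^n\to G$ be a holomorphic homomorphism with Zariski dense image, and let $g\in G$. The map $x\mapsto g\gamma(x)$ embeds the local ring $\ca$ of $G$ at $g$ in $\dc[[x]]$, and the $\partial_v$ become invariant vector fields.

The invariant volume form $\Omega$ of $G$ is logarithmic. So it is not exact on any non-empty Zariski open subset (see \cite[3.2.13, 3.2.14]{De}). Hence $1$ is not of the form $\sum Y_if_i$ with $f_i\in\dc(G)$ and invariant vector fields $Y_i$, since otherwise $\Omega=d\sum f_i\,\iota_{Y_i}\Omega$. Choose a linear functional on $\dc(G)$ which vanishes on all such sums and takes the value $1$ at $1$. Its restriction to $\ca$ is a mean.

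This covers all rational expressions in exponentials and elliptic functions of linear forms, and in particular the trigonometric and elliptic Calogero--Moser systems and the Toda lattices.

\medskip
{\em Rational functions.} Let $\ca$ be generated by the functions $((\alpha,x)+c)^{-1}$ with $\alpha\ne0$, $c\ne0$. Let $\mu$ be the limit at infinity along a general ray. The limit along the direction $v$ is a homomorphism $\ell_v:\ca\to\ca$. It vanishes on $\partial_v\ca$, fixes the kernel of $\partial_v$, and satisfies $\mu\ell_v=\mu$. If $ca=\partial_vb$ with $\partial_vc=0$, $c\ne0$, then $c\,\ell_v(a)=0$. So $\mu(a)=0$.

\medskip
{\em Quasi-periodic functions.} Let $\ca$ consist of the complex-valued real-analytic functions on a compact torus, pulled back by a homomorphism from $\mathbb R^n$ with dense image. Let $\mu$ be the Haar integral. The projection $\ell_v$ to the Fourier modes annihilated by $\partial_v$ is the average over a subtorus. If $ca=\partial_vb$ with $\partial_vc=0$, $c\ne0$, then again $c\,\ell_v(a)=0$. By analyticity $\ell_v(a)=0$, and so $\mu(a)=0$.

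\begin{thebibliography}{99}

\bibitem{BCh} Yu.~Berest, O.~Chalykh, {\em Deformed Calogero--Moser operators and ideals of rational Cherednik algebras}, Comm. Math. Phys. 400 (2023); arXiv:2002.08691.

\bibitem{BEG} A.~Braverman, P.~Etingof, D.~Gaitsgory, {\em Quantum integrable systems and differential Galois theory}, Transform. Groups 2 (1997), 31--56.

\bibitem{Br} E.~Brieskorn, {\em Rationale Singularit\"aten komplexer Fl\"achen}, Invent. Math. 4 (1968), 336--358.

\bibitem{BC} J.~L.~Burchnall, T.~W.~Chaundy, {\em Commutative ordinary differential operators}, Proc. London Math. Soc. 21 (1923), 420--440.

\bibitem{CEO} O.~Chalykh, P.~Etingof, A.~Oblomkov, {\em Generalized Lam\'e operators}, Comm. Math. Phys. 239 (2003), 115--153.

\bibitem{ChV} O.~Chalykh, A.~Veselov, {\em Commutative rings of partial differential operators and Lie algebras}, Comm. Math. Phys. 126 (1990), 597--611.

\bibitem{De} P.~Deligne, {\em Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

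\bibitem{HH} D.~Harbater, J.~Hartmann, {\em Patching over fields}, Israel J. Math. 176 (2010), 61--107.

\bibitem{He} G.~Heckman, {\em A remark on the Dunkl differential-difference operators}, in: Harmonic analysis on reductive groups, Progr. Math. 101, Birkh\"auser, 1991, 181--191.

\bibitem{HM} H.~Hironaka, H.~Matsumura, {\em Formal functions and formal embeddings}, J. Math. Soc. Japan 20 (1968), 52--82.

\bibitem{Kr} I.~M.~Krichever, {\em Methods of algebraic geometry in the theory of non-linear equations}, Russian Math. Surveys 32:6 (1977), 185--213.

\bibitem{Kr1} I.~M.~Krichever, {\em Commutative rings of ordinary linear differential operators}, Funct. Anal. Appl. 12 (1978), 175--185.

\bibitem{KOZ} H.~Kurke, D.~Osipov, A.~Zheglov, {\em Commuting differential operators and higher-dimensional algebraic varieties}, Selecta Math. 20 (2014), 1159--1195; arXiv:1211.0976.

\bibitem{KZ} H.~Kurke, A.~Zheglov, {\em Geometric properties of commutative subalgebras of partial differential operators}, Sb. Math. 206 (2015); arXiv:1405.5114.

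\bibitem{Liu} Z.~Liu, {\em Local structure of finite morphisms from smooth varieties}, arXiv:2612.27890.

\bibitem{OP} M.~Olshanetsky, A.~Perelomov, {\em Quantum integrable systems related to Lie algebras}, Phys. Rep. 94 (1983), 313--404.

\bibitem{OS} T.~Oshima, H.~Sekiguchi, {\em Commuting families of differential operators invariant under the action of a Weyl group}, J. Math. Sci. Univ. Tokyo 2 (1995), 1--75.

\bibitem{SV} A.~Sergeev, A.~Veselov, {\em Deformed quantum Calogero--Moser problems and Lie superalgebras}, Comm. Math. Phys. 245 (2004), 249--278.

\bibitem{Ta} K.~Taniguchi, {\em On the symmetry of commuting differential operators with singularities along hyperplanes}, Int. Math. Res. Not. (2004); arXiv:math-ph/0309011.

\bibitem{VSC} A.~Veselov, K.~Styrkas, O.~Chalykh, {\em Algebraic integrability for the Schr\"odinger equation and finite reflection groups}, Teoret. Mat. Fiz. 94 (1993), 253--275.

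\bibitem{Xu} Z.~Xu, {\em Finite covers and quotient singularities}, arXiv:2612.24504.

\end{thebibliography}

\end{document}
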